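\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{lettertheo}{Theorem}
\renewcommand{\thelettertheo}{\Alph{lettertheo}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
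\newcommand{\N}{\mathbf N}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\ti}{\tilde}
\newcommand{\ov}{\overline}
\newcommand{\so}{\mathbf s}
\newcommand{\ra}{\mathbf r}
\newcommand{\mat}[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\begin{document}

\title[Fraction groups and flow equivalence]{Classification of twisted fraction groups over Thompson's group $V$ by flow equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group $\Ga$ and two automorphisms $\al_0,\al_1$ of it define a semidirect product $L\Ga\rtimes V$, where $V$ is Thompson's group. Brothier classified these groups when $\al_0,\al_1$ are inner. We classify them for every finitely generated $\Ga$ and every pair of automorphisms, in terms of flow equivalence of labelled graphs. When the classes $a_0,a_1\in\Out(\Ga)$ of the automorphisms generate a group $H$ as a monoid, for instance when they have finite order, $\Ga$ may be arbitrary and the answer is algebraic: a complete invariant consists of $\Ga$, $H$ and the element $1-a_0-a_1\in\Z H$ up to stable elementary equivalence.

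We then answer two questions of Brothier. His sufficient condition for isomorphism is necessary when $\al_0$ is the identity, which completes the classification of a family of co-context-free groups. It is not necessary in general, already for $\Ga=(\Z/2\Z)^5$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Jones technology and fraction groups}

Jones found a way of turning functors on the category of binary forests into actions of the Thompson groups \cite{Jon17}. Brothier applied it to group-valued functors and obtained a \emph{fraction group} $G(\Ga,\al_0,\al_1)$ from any group $\Ga$ with two endomorphisms \cite{BroI,BroII}. The same groups were constructed by Tanushevski \cite{Tan16}, and they arise from the cloning systems of Witzel and Zaremsky \cite{WZ18}.

In this article a \emph{triple} $(\Ga,\al_0,\al_1)$ always consists of a group and two \emph{automorphisms}. Its fraction group is $L\Ga\rtimes V$, where $L\Ga$ is the group of locally constant maps from the Cantor space $\fC=\{0,1\}^\N$ to $\Ga$, and the action is as follows \cite[Proposition 1.9]{BroII}. For a word $w=w_1\cdots w_n$ in $0,1$ put $\al_w=\al_{w_n}\cdots\al_{w_1}$. If $v\in V$ replaces the prefix $u'$ by the prefix $u$ near $x\in\fC$, then
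$$(v\cdot f)(vx)=\al_u^{-1}\al_{u'}(f(x)),\qquad f\in L\Ga.$$
We write $a_i$ for the class of $\al_i$ in $\Out(\Ga)$ and put $H=\langle a_0,a_1\rangle$. Objects attached to a second triple carry a tilde. An isomorphism $\beta:\Ga\to\ti\Ga$ induces isomorphisms $\beta_*$ between the outer automorphism groups and between their group rings.

\subsection*{Motivations}

When does $G\simeq\ti G$ hold? Brothier proved that it forces $\Ga\simeq\ti\Ga$, and gave the full answer when one of the two pairs consists of inner automorphisms \cite[Theorem A]{BroII}. Call two triples \emph{similar} if $\beta_*(a_0+a_1)=\ti a_0+\ti a_1$ for some $\beta$, that is, if the unordered pairs of outer classes are conjugate. Similar triples have isomorphic fraction groups \cite[Proposition 2.4]{BroII}. Two questions were left open.
\begin{enumerate}
\item Is similarity necessary for isomorphism \cite[Remark 2.5]{BroII}?
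\item Is it necessary when $\Ga$ is finite and $\al_0,\ti\al_0$ are identity maps? In this case \cite[Corollary 2.12]{BroII} recovers only the cyclic group $\langle a_1\rangle$.
\end{enumerate}
The groups of the second question are co-context-free \cite{BZ18}, and were recently shown to embed in $V$ \cite{BDPR26}. De Nicola Larsen extended Brothier's structure theorem for isomorphisms and classified a family of unrestricted wreath products \cite{DNL25}. He records that the problem for pairs of automorphisms has only a partial answer, and we are not aware of later progress on it.

\subsection*{Details and main results}

Let $Q$ be a group and let $\Z_+Q\subset\Z Q$ be the set of elements with nonnegative coefficients. \emph{Flow equivalence} over $Q$, written $\approx$, is the equivalence relation on square matrices over $\Z_+Q$ generated by renumbering the indices and by the move
$$\mat{B&u\\ v&0}\approx B+uv,$$
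where $u$ is a column and $v$ is a row. Two square matrices $N,N'$ over $\Z Q$ are \emph{elementarily equivalent}, written $N\sim N'$, if
$$U(N\oplus I_k)W=N'\oplus I_l$$
for some $k,l\geq0$ and some products $U,W$ of matrices $E_{ij}(y)=I+ye_{ij}$ with $i\neq j$ and $y\in\Z Q$. We view elements of $\Z Q$ as $1\times1$ matrices.

A triple is \emph{tame} if $\Ga$ is finitely generated or if $\al_w$ is inner for some nonempty word $w$. It is \emph{recurrent} if $\al_w$ is inner for some word $w$ containing both letters. Equivalently, $a_0,a_1$ generate $H$ as a monoid. Recurrent triples are tame. A triple is recurrent as soon as $a_0$ and $a_1$ have finite order, in particular when $\Ga$ is finite.

\begin{lettertheo}[Theorem \ref{theo:main}]
Consider two triples with fraction groups $G,\ti G$.
\begin{enumerate}
\item Assume that the first triple is tame. Then $G\simeq\ti G$ if and only if there is an isomorphism $\beta:\Ga\to\ti\Ga$ such that
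$$\beta_*(H)=\ti H\quad\text{and}\quad\beta_*(a_0+a_1)\approx\ti a_0+\ti a_1\ \text{ over }\ti H.$$
\item Assume that the first triple is recurrent. Then $G\simeq\ti G$ if and only if the second triple is recurrent and there is an isomorphism $\beta:\Ga\to\ti\Ga$ such that
$$\beta_*(H)=\ti H\quad\text{and}\quad\beta_*(1-a_0-a_1)\sim1-\ti a_0-\ti a_1\ \text{ over }\Z\ti H.$$
\end{enumerate}
\end{lettertheo}

Brothier's classification for inner automorphisms is the case $H=\{1\}$. Taking determinants gives a positive answer to the second question, for arbitrary groups.

\begin{lettertheo}[Corollary \ref{cor:abelian}]
If the first triple is tame and $a_0a_1=a_1a_0$, then $G\simeq\ti G$ if and only if the triples are similar. In particular, $G(\Ga,\id,\al)\simeq G(\ti\Ga,\id,\ti\al)$ if and only if $\ti\al=\ad(h)\circ\beta\al\beta^{-1}$ for some $h\in\ti\Ga$ and some isomorphism $\beta:\Ga\to\ti\Ga$.
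\end{lettertheo}

The first question has a negative answer.

\begin{lettertheo}[Theorem \ref{theo:exotic}]
Let $\Ga$ be the additive group of the field $\F_{32}$. The triples $(\Ga,\,z\mapsto z^2,\,z\mapsto\zeta z^2)$ with $\zeta\neq0,1$ form three similarity classes, but all have isomorphic fraction groups. Moreover, there are arbitrarily large finite families of pairwise non-similar triples, with $\Ga$ finite and Abelian, having isomorphic fraction groups.
\end{lettertheo}

Tameness cannot be dropped from Theorems A and B, see Example \ref{ex:wild}. Theorem \ref{theo:general} gives a necessary and sufficient condition valid for all triples. It is less explicit, because it involves a convergence condition. We make no claim about algorithmic decidability.

\subsection*{Sketch of the proof and origin of the methods}

We start from Brothier's structure theorem for isomorphisms, recalled as Theorem \ref{theo:Brothier}. It is the only substantial result that we use without proof. For tame triples we deduce that $G\simeq\ti G$ exactly when two $\Out(\Ga)$-valued cocycles on the groupoid of germs of $V$ are cohomologous up to an automorphism of that groupoid. This needs a regularity argument in the spirit of Liv\v sic theory, compare \cite{Par99}.

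We then show that this relation between cocycles is flow equivalence. For unlabelled graphs, flow equivalence was analysed by Parry--Sullivan and Franks \cite{PS75,Fra84}, and its link with groupoids is due to Matsumoto and Matui \cite{MM14}, see also \cite{CRS17,CEOR19}. To keep track of labels we use the longest common prefix construction of transducers \cite{GNS00,BCMNO24} and Williams' state splittings \cite{Wil73}.

The last step, Theorem \ref{theo:factor}, passes from elementary equivalence to flow equivalence. When $H$ is finite, it is a case of the classification of Boyle and Sullivan \cite{BS05}, which builds on \cite{Boy02} and is extended to reducible shifts in \cite{BCE20}. The form of the invariant in Theorem A(2) and the row and column cuts used below come from these works. They use matrices in which every element of $H$ occurs in every entry, and such matrices do not exist when $H$ is infinite. We give a short proof with bordered matrices that does not need finiteness.

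\section{Preliminaries}

\subsection{Labelled graphs and flow equivalence}

Let $Q$ be a group. A \emph{$Q$-graph} is a finite directed graph in which each edge $e$, going from $o(e)$ to $t(e)$, has a label $\ell(e)\in Q$. The label of a path $e_1\cdots e_n$ is $\ell(e_1)\cdots\ell(e_n)$. We identify a $Q$-graph with the matrix over $\Z_+Q$ whose $(p,q)$ entry is the sum of the labels of the edges from $p$ to $q$. Inequalities between matrices are meant coefficient by coefficient. A \emph{cycle} is a closed path of positive length up to rotation. It is \emph{primitive} if it is not a proper power.

The move defining $\approx$ is the \emph{contraction} of a vertex $p$ without loops: we delete $p$ and replace each path $ee'$ with $t(e)=p$ by an edge with the same label. It induces a bijection between the cycles of the two graphs, which commutes with powers and preserves conjugacy classes of labels. Subdividing an edge is the inverse of a contraction. Flow equivalence is preserved by group morphisms $Q\to Q'$. It is also preserved by the involution $A\mapsto A^*$ that transposes a matrix and inverts the group elements.

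\begin{lemma}\label{lem:moves}
The following operations do not change the flow equivalence class.
\begin{enumerate}
\item Replacing $RS$ by $SR$, where $R,S$ are rectangular matrices over $\Z_+Q$.
\item \emph{(Gauge.)} Replacing each label $\ell(e)$ by $k(o(e))\ell(e)k(t(e))^{-1}$, where $k$ maps the vertices to $Q$.
\item \emph{(Splitting.)} Let $P$ be a finite set, let $\pi$ map the edges to $P$ and let $o'$ map $P$ to the vertices, with $o'\circ\pi=o$. Pass to the graph with vertex set $P$ having an edge $(e,c)$ from $\pi(e)$ to $c$, labelled $\ell(e)$, whenever $o'(c)=t(e)$. The same holds with all directions reversed.
\item \emph{(Cuts.)} Replacing $A=I+M$ by $I+E_{ij}(y)M$ or by $I+ME_{ij}(y)$, where $i\neq j$ and $0\leq y\leq A_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), contract one by one the vertices of either block of $\smat{0&R\\S&0}$. For (2), apply (1) to $A=(AD^{-1})D$ with $D$ diagonal. For (3), let $R_{pc}$ be $1$ if $o'(c)=p$ and $0$ otherwise, and let $S_{cq}$ be the sum of the $\ell(e)$ with $\pi(e)=c$ and $t(e)=q$. The two graphs are $RS$ and $SR$.

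For (4), write $A=A'+ye_{ij}$ and let $e_i$ be the $i$th basis column. By (1) and a contraction,
$$A=\mat{A'&ye_i}\mat{I\\ e_j^*}\approx\mat{A'&ye_i\\ e_j^*A'&0}\approx A'+ye_{ij}A'=I+E_{ij}(y)M.$$
The second halves of (3) and (4) follow by applying the involution.
\end{proof}

If $y$ is the label of a single edge $e$, then the first kind of cut deletes $e$ and adds an edge for each path $ee'$.

\begin{lemma}\label{lem:elem}
If $P$ is invertible, then $PNP^{-1}\sim N$. If $N\oplus(-1)\sim N'\oplus(-1)$, then $N\sim N'$. If $A\approx B$, then $I-A\sim I-B$.
\end{lemma}

\begin{proof}
By Whitehead's lemma $P\oplus P^{-1}$ is a product of matrices $E_{ij}(y)$. Conjugating $N\oplus I$ by it gives the first assertion. In particular we may permute indices, so $\sim$ is compatible with direct sums. The case $P=-1$ of Whitehead's lemma gives $N\oplus(-I_2)\sim N$, whence the second assertion. The third follows from
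\[I-\mat{B&u\\v&0}=\mat{I&-u\\0&1}\mat{I-B-uv&0\\0&1}\mat{I&0\\-v&1}.\qedhere\]
\end{proof}

\subsection{Groupoids and cocycles}\label{sec:groupoid}

We recall standard material, see for instance \cite{Mat15}. Let $T$ be a finite graph and $X_T$ its compact space of paths $e_1e_2\cdots$. The groupoid $\cG_T$ has unit space $X_T$. Its arrows are the symbols $\ga=[u,u',z]$, where $z\in X_T$ and $u,u'$ are finite paths ending at the origin of $z$, subject to $[u,u',ez]=[ue,u'e,z]$. The source is $\so\ga=u'z$ and the range is $\ra\ga=uz$. Fixing $u,u'$ and letting $z$ vary gives a basis of compact open bisections. We write $\cG_T|_U$ for the arrows with source and range in $U$. A \emph{cocycle} is a locally constant groupoid morphism to a group. A labelling of $T$ defines the cocycle $\chi_T[u,u',z]=\ell(u)\ell(u')^{-1}$.

For the graph with one vertex and two loops $0,1$ we get the space $\fC$ and the groupoid $\cG$ of germs $[v]_x$, with $v\in V$ and $x\in\fC$. The elements of $V$ are exactly the compact open bisections of $\cG$ with source and range $\fC$. Hence, the automorphism group of the topological groupoid $\cG$ is the normaliser $\cN$ of $V$ in $\mathrm{Homeo}(\fC)$, acting by $\varphi([v]_x)=[\varphi v\varphi^{-1}]_{\varphi(x)}$.

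Write $[w]$ for the set of sequences with prefix $w$, write $\sigma$ for the shift, and put $\ga_x=[x_1,\emptyset,\sigma x]$. The arrows $\ga_x$ generate $\cG$. The \emph{de Bruijn graph} $D_m$ has the words of length $m$ as vertices and those of length $m+1$ as edges, each edge going from its prefix to its suffix. We have $X_{D_m}=\fC$ and $\cG_{D_m}=\cG$ canonically. A locally constant map $\fC\to Q$ is a labelling of $D_m$ for all large $m$, and so has the form $x\mapsto\chi(\ga_x)$ for a unique cocycle $\chi:\cG\to Q$. We denote this labelled graph by $D_m(\chi)$. Splitting with $\pi=\id$ gives $D_m(\chi)\approx D_{m+1}(\chi)$, so we write $D(\chi)$ when only the flow equivalence class matters.

Two cocycles $\chi,\chi':\cG\to Q$ are \emph{cohomologous} if $\chi'(\ga)=k(\ra\ga)\chi(\ga)k(\so\ga)^{-1}$ for some locally constant $k:\fC\to Q$. They are \emph{equivalent} if $\chi$ is cohomologous to $\chi'\circ\varphi$ for some $\varphi\in\cN$.

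Let $\La$ be the free group on $\la_0,\la_1$. We identify a word $w_1\cdots w_n$ with $\la_{w_1}\cdots\la_{w_n}$, so words never contain inverses. Two words are conjugate in $\La$ if and only if they are rotations of each other. Define the cocycle
$$\omega:\cG\to\La,\qquad\omega[u,u',z]=uu'^{-1}.$$
Cancelling common suffixes shows that if $\omega(\ga)=uu'^{-1}$ in reduced form, then $\ga=[u,u',z]$ for some $z$.

\subsection{Previous results on fraction groups}

A cocycle $\tau:\cG\to\Aut(\Ga)$ defines a group $G_\tau=L\Ga\rtimes V$ by
$$(v\cdot f)(vx)=\tau([v]_x)(f(x)).$$
We write $\ov\tau$ for the induced cocycle with values in $\Out(\Ga)$. The fraction group of a triple is $G_\tau$ for $\tau=\rho\circ\omega$, where $\rho(\la_i)=\al_i^{-1}$. We call this $\tau$ the cocycle of the triple.

\begin{theorem}[{\cite[Theorem 2.8]{BroII}}]\label{theo:Brothier}
Consider two triples with cocycles $\tau,\ti\tau$ and isomorphic fraction groups. There exist $\varphi\in\cN$, isomorphisms $\kappa_x:\Ga\to\ti\Ga$ for $x\in\fC$, and elements $c_v\in L\ti\Ga$ for $v\in V$, such that:
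\begin{enumerate}
\item the formula $\kappa(f)(\varphi(x))=\kappa_x(f(x))$ defines an isomorphism $\kappa:L\Ga\to L\ti\Ga$;
\item $\kappa_{vx}\circ\tau([v]_x)=\ad(c_v(\varphi(vx)))\circ\ti\tau(\varphi([v]_x))\circ\kappa_x$ for all $v\in V$ and $x\in\fC$.
\end{enumerate}
\end{theorem}

\section{Equivalent cocycles}

\subsection{From cocycles to graphs}

We first show that an element of $\cN$ yields a flow equivalence over the free group.

\begin{lemma}\label{lem:universal}
For every $\varphi\in\cN$ we have $D(\omega\circ\varphi)\approx\la_0+\la_1$ over $\La$.
\end{lemma}

\begin{proof}
Fix a large $m$ and let $\mu$ be the labelling of $D_m(\omega\circ\varphi)$. Call a $\La$-graph \emph{exact} if taking labels is a bijection from its cycles onto the conjugacy classes of nonempty words. Exactness is invariant under flow equivalence.

{\bf Claim 1: The graph $D_m(\omega\circ\varphi)$ is exact.}

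Call a germ fixing $x$ \emph{attracting} if it maps arbitrarily small neighbourhoods of $x$ strictly into themselves. An arrow $[u,u',z]$ with $uz=u'z$ is attracting exactly when $|u|>|u'|$. In that case $u=u'w$, $z=w^\infty$, and the arrow is conjugate in $\cG$ to $\ga^w:=[w,\emptyset,w^\infty]$. Moreover, $\ga^w$ and $\ga^{w'}$ are conjugate exactly when $w'$ is a rotation of $w$. Thus $\omega$ induces a bijection from the conjugacy classes of attracting arrows onto those of nonempty words. The cycles of $D_m$ correspond to the nonempty words $w$ up to rotation, and the label of the cycle $w$ is $\omega(\varphi(\ga^w))$. Since $\varphi$ permutes the conjugacy classes of attracting arrows, the claim follows.

{\bf Claim 2: This graph is flow equivalent to a strongly connected graph $T$ whose labels are letters.}

For a word $w$, let $d(w)$ be the longest common prefix of the elements of $\varphi([w])$. It is finite since this set has more than one point. Fix an edge $e$ of $D_m$ and write $\mu(e)=uu'^{-1}$ in reduced form. For $x\in[e]$, the arrow $\varphi(\ga_x)$ goes from $\varphi(\sigma x)$ to $\varphi(x)$ and has the form $[u,u',z]$. Hence, $\varphi([t(e)])=u'Z$ and $\varphi([e])=uZ$ for some $Z\subset\fC$, which gives $d(e)=\mu(e)d(t(e))$ in $\La$. As $[e]\subset[o(e)]$, the word $d(o(e))$ is a prefix of $d(e)$. Therefore $d(o(e))^{-1}\mu(e)d(t(e))$ is a word. After this gauge and some subdivisions, we have a strongly connected graph in which each label is a letter or is trivial.

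By exactness no cycle consists of trivially labelled edges. So if such edges exist, there is one of them, $e$, such that none of them starts at $q:=t(e)$. In particular $e$ is not a loop. If $e$ is the only edge ending at $q$, contract $q$. Otherwise cut $e$. Either operation lowers the number of trivially labelled edges by one. Strong connectivity is preserved: each remaining vertex can be reached from any other by a path whose last edge is not $e$, and such paths survive. Induction proves the claim.

{\bf Claim 3: Every word labels a path of $T$. There is an $r$ such that two paths with the same label, of length at least $2r$, agree once their first $r$ and last $r$ edges are removed.}

Let $w=z^k$ be a nonempty word, where $z$ is not a proper power. By exactness $z$ labels a closed path $c$, and every closed path labelled $w$ is a rotation of $c^k$. This rotation fixes $w$, so it is by a multiple of $|z|$ and fixes $c^k$. Thus $w$ labels exactly one closed path.

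Let $r$ be the square of the number of vertices, and follow the two paths simultaneously. Some pair of vertices repeats during the first $r$ steps. This gives two closed paths with the same label, so the paths meet during these steps. They also meet during the last $r$ steps. The two segments between these meetings have the same endpoints and label. Closing them up by a common path shows that they are equal.

{\bf End of the proof.}

For a vertex $p$, let $L_i(p)$ be the set of labels of paths of length $i$ ending at $p$, and $R_j(p)$ the set of labels of paths of length $j$ starting at $p$. Define a graph $T_{i,j}$ with vertices $(u,p,v)$, where $u\in L_i(p)$ and $v\in R_j(p)$. Its edges are the $(u,e,v)$ with $u\in L_i(o(e))$ and $v\in R_j(t(e))$. Such an edge has label $\ell(e)$ and goes
$$\text{from }\ (u,o(e),\pre_j(\ell(e)v))\ \text{ to }\ (\suf_i(u\ell(e)),t(e),v),$$
where $\pre_j$ and $\suf_i$ denote the prefix of length $j$ and the suffix of length $i$. The graph $T_{i,j+1}$ is the splitting of $T_{i,j}$ given by
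$$\pi(u,e,v)=(u,o(e),\ell(e)v),\qquad o'(u,p,v')=(u,p,\pre_j(v')).$$
Symmetrically, $T_{i+1,j}$ is a reversed splitting of $T_{i,j}$. Hence, $T=T_{0,0}\approx T_{r,r}$. By Claim 3, the maps $(u,p,v)\mapsto uv$ and $(u,e,v)\mapsto u\ell(e)v$ identify $T_{r,r}$ with $D_{2r}$, each edge being labelled by its middle letter. The same construction applied to $\la_0+\la_1$ produces the same graph.
\end{proof}

\begin{proposition}\label{prop:cocycle}
Let $\chi:\cG\to Q$ be a cocycle and $\rho:\La\to Q$ a group morphism. Then $\chi$ is equivalent to $\rho\circ\omega$ if and only if $D(\chi)\approx\rho(\la_0)+\rho(\la_1)$ over $Q$.
\end{proposition}

\begin{proof}
If $\chi$ is cohomologous to $\rho\circ\omega\circ\varphi$, then for large $m$ the graphs $D_m(\chi)$ and $D_m(\rho\circ\omega\circ\varphi)$ differ by a gauge. We conclude by applying $\rho$ to Lemma \ref{lem:universal}.

For the converse, note that a compact open bisection $W$ of $\cG_T$ with source $U$ and range $U'$ gives an isomorphism $\ga\mapsto W\ga W^{-1}$ from $\cG_T|_U$ onto $\cG_T|_{U'}$. Every cocycle $\chi'$ on $\cG_T$ satisfies
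\begin{equation}\label{eq:bisection}
\chi'(W\ga W^{-1})=k(\ra\ga)\chi'(\ga)k(\so\ga)^{-1},
\end{equation}
where $k(x)$ is the value of $\chi'$ at the arrow of $W$ with source $x$.

Say that a $Q$-graph $T$ \emph{carries} $\chi$ if there are a clopen set $U\subset X_T$ meeting every orbit and an isomorphism of topological groupoids $\psi:\cG\to\cG_T|_U$ such that $\chi_T\circ\psi$ is cohomologous to $\chi$.

{\bf Claim: Carrying $\chi$ is invariant under flow equivalence.}

Let $T'$ be the contraction of $T$ at $p$, and let $Y\subset X_T$ be the clopen set of paths not starting at $p$. It meets every orbit because $p$ has no loop. For the same reason, every arrow of $\cG_T|_Y$ can be written $[u,u',z]$ with $z\in Y$. Grouping the pairs of edges through $p$ therefore identifies $\cG_T|_Y$ with $\cG_{T'}$, and the restriction of $\chi_T$ with $\chi_{T'}$. So if $T'$ carries $\chi$, then so does $T$.

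Suppose that $T$ carries $\chi$ through $\psi$. Since $Y$ meets every orbit, there is a compact open bisection $W$ with source $\psi([w])$, for some word $w$, and with range $U'\subset Y$. The set $U'$ meets every orbit, because $[w]$ meets every orbit of $\cG$. Compose the isomorphism $\cG\to\cG|_{[w]}$ given by the bisection $z\mapsto wz$ with $\psi$, and then with the conjugation by $W$. By \eqref{eq:bisection}, the resulting isomorphism $\cG\to\cG_{T'}|_{U'}$ shows that $T'$ carries $\chi$. This proves the claim.

The graph $D_m(\chi)$ carries $\chi$, and hence so does $\rho(\la_0)+\rho(\la_1)$. We obtain a nonempty clopen set $U\subset\fC$ and an isomorphism $\psi:\cG\to\cG|_U$ with $\rho\circ\omega\circ\psi$ cohomologous to $\chi$. The sets $U$ and $\fC$ can be partitioned into the same number of cylinders, so there is a compact open bisection from $U$ onto $\fC$. Conjugating by it turns $\psi$ into the required element of $\cN$.
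\end{proof}

\subsection{From graphs to group rings}

In this subsection $H$ is any group, finite or not, that is generated as a monoid by two elements $a,b$. For a matrix $M$ over $\Z H$ with $I+M\geq0$, write $\langle M\rangle$ for the flow equivalence class of $I+M$. We call $M$ \emph{large} if it has size at least $3$, if $M\geq0$, if all its off-diagonal entries are $\geq1$, and if the supports of these entries together generate $H$ as a monoid. A matrix that dominates a large matrix is large.

\begin{lemma}\label{lem:large}
If $M$ is large, $i\neq j$ and $y\in\Z_+H$, then
$$\langle E_{ij}(y)M\rangle=\langle M\rangle=\langle ME_{ij}(y)\rangle.$$
\end{lemma}

\begin{proof}
Let $S_{ij}$ be the set of $g\in H$ such that $\langle E_{ij}(g)M'\rangle=\langle M'\rangle$ for all $M'\geq M$. By Lemma \ref{lem:moves}(4) it contains the support of $M_{ij}$, and in particular $1$. For distinct $i,j,k$ we have
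$$E_{ij}(g)E_{jk}(h)=E_{jk}(h)E_{ij}(g)E_{ik}(gh).$$
Each factor preserves the set of matrices $M'\geq M$ under left multiplication. So for $g\in S_{ij}$ and $h\in S_{jk}$,
$$\langle E_{ik}(gh)M'\rangle=\langle E_{jk}(h)E_{ij}(g)E_{ik}(gh)M'\rangle=\langle E_{ij}(g)E_{jk}(h)M'\rangle=\langle M'\rangle.$$
Thus $S_{ij}S_{jk}\subset S_{ik}$. Since all these sets contain $1$ and there are at least three indices, they are all equal to a single submonoid of $H$. It contains the supports of all off-diagonal entries, so it is $H$. Writing $y$ as a sum of group elements gives the first equality. The second one follows since $M^*$ is large.
\end{proof}

Let $N$ be any square matrix over $\Z H$ of size $n\geq2$. For a column $u$ and a row $v$ put
$$N^{u,v}=\mat{uv-N&u\\v&1}.$$
We can make $N^{u,v}$ large by taking $v=(1,\dots,1)$ and $u$ big enough.

\begin{lemma}\label{lem:border}
The class $\Phi(N):=\langle N^{u,v}\rangle$ is the same for all $(u,v)$ such that $N^{u,v}$ is large. If $N\sim N'$, then $\Phi(N)=\Phi(N')$.
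\end{lemma}

\begin{proof}
Multiplying $N^{u,v}$ on the left by $E_{i,n+1}(y)$ adds $y$ to $u_i$. Multiplying it on the right by $E_{n+1,i}(y)$ adds $y$ to $v_i$. By Lemma \ref{lem:large} we may therefore increase $u$ and $v$ without changing the class. Any two choices of $(u,v)$ have a common upper bound, so $\Phi(N)$ is well defined.

For $E=E_{ij}(g)$ with $g\in H$ we have
$$(E\oplus1)N^{u,v}=(EN)^{Eu,v}\quad\text{and}\quad N^{u,v}(E\oplus1)=(NE)^{u,vE}.$$
Both matrices dominate $N^{u,v}$, so they are large, and Lemma \ref{lem:large} gives $\Phi(EN)=\Phi(N)=\Phi(NE)$. The group generated by these matrices $E$ contains every $E_{ij}(y)$ with $y\in\Z H$.

It remains to show that $\Phi(N\oplus1)=\Phi(N)$. Put $P=uv-N$ and
$$M_0=\mat{P&0&u\\v&-1&1\\0&1&0},\quad M_1=\mat{P&u&u\\v&0&1\\0&1&0},\quad M_2=\mat{P&u&u\\v&0&1\\v&1&1}.$$
Contracting the vertex $n+1$ of $I+M_0$ gives $I+N^{u,v}$. With $E=E_{n+2,n+1}(1)$ we have $M_1=M_0E$ and $M_2=EM_1$, and both steps are cuts. Finally, $M_2$ is large and equals $(N\oplus1)^{u',v'}$, where $u',v'$ are $u,v$ extended by an entry $1$.
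\end{proof}

\begin{lemma}\label{lem:normal}
There is a large matrix $N^{u,v}$ of size $3$ such that $a+b\approx I+N^{u,v}$.
\end{lemma}

\begin{proof}
Put $y^{[k]}=1+y+\dots+y^{k-1}$. Cutting one whole off-diagonal entry $k$ times gives
\begin{align}
\mat{p&q\\r&s}&\approx\mat{p+qs^{[k]}r&qs^k\\r&s},\label{eq:up}\\
\mat{p&q\\r&s}&\approx\mat{p&q\\rp^k&s+rp^{[k]}q}.\label{eq:down}
\end{align}
By Lemma \ref{lem:moves}(1) we have $a+b\approx\smat{b&a\\b&a}$. We modify this matrix four times and always call the current entries $p,q,r,s$. They stay nonzero. Write $y_k\to\infty$ if the coefficient of every $g\in H$ in $y_k\in\Z_+H$ tends to infinity. This property survives multiplication on either side by a nonzero element of $\Z_+H$. Put $h=2+a+b$.

First apply \eqref{eq:up}, so that $p=a^{[k+1]}b$. Every $g=(gb^{-1})b\in H$ is a nonempty product of elements $a^ib$ with $i\geq0$. Choose $k$ so big that $1,a,b$ are such products with all $i\leq k$. Then every $g\in H$ occurs in infinitely many powers of $p$, so $p^{[l]}\to\infty$ as $l\to\infty$.

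Next use \eqref{eq:down} to obtain $s\geq h$. A product of $j$ generators has coefficient at least $2^{l-j}$ in $h^l$ for $l\geq j$, so $s^l\to\infty$. We can thus use \eqref{eq:up} to obtain $p,q\geq h$. Now $p^l\to\infty$, and \eqref{eq:down} gives $r\geq h$ without decreasing $s$.

We have found a $2\times2$ matrix $A\approx a+b$ with all entries $\geq h$. Let $\mathbf 1$ be the column of ones and put $B=A-\mathbf 1\mathbf 1^*$, whose entries are $\geq1+a+b$. Then $A$ is a contraction of $I+M$, where
$$M=\mat{B-I&\mathbf 1\\ \mathbf 1^*&-1}.$$
Add the first row of $M$ to the third row twice. These are two cuts. The result is large and has lower right entry $1$, and every matrix with this entry has the form $N^{u,v}$.
\end{proof}

\begin{theorem}\label{theo:factor}
Suppose that each of the pairs $a,b$ and $c,d$ generates the group $H$ as a monoid. Then $a+b\approx c+d$ over $H$ if and only if $1-a-b\sim1-c-d$ over $\Z H$.
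\end{theorem}

\begin{proof}
One direction is Lemma \ref{lem:elem}. For the other, let $N$ and $N'$ be given by Lemma \ref{lem:normal} for the two pairs. The identity
$$-N^{u,v}=\mat{I&u\\0&1}\mat{N&0\\0&-1}\mat{I&0\\v&1}$$
and Lemma \ref{lem:elem} give $1-a-b\sim N\oplus(-1)$. Likewise $1-c-d\sim N'\oplus(-1)$. Hence, $N\sim N'$ by Lemma \ref{lem:elem}, and $\Phi(N)=\Phi(N')$ by Lemma \ref{lem:border}. These are the flow equivalence classes of $a+b$ and $c+d$.
\end{proof}

\section{Isomorphic fraction groups}

\subsection{Isomorphisms and cocycles}

A family $(\kappa_x)_{x\in\fC}$ in $\Aut(\Ga)$ is \emph{continuous} if $x\mapsto\kappa_x(g)$ and $x\mapsto\kappa_x^{-1}(g)$ are locally constant for each $g\in\Ga$. It \emph{intertwines} a cocycle $\tau$ with a cocycle $\eta$ if
\begin{equation}\label{eq:intertwine}
\eta(\ga)=\kappa_{\ra\ga}\,\tau(\ga)\,\kappa_{\so\ga}^{-1}\quad\text{for all }\ga\in\cG.
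\end{equation}

\begin{lemma}\label{lem:lift}
Let $\tau,\eta:\cG\to\Aut(\Ga)$ be cocycles. Then $G_\tau\simeq G_\eta$ in each of the following cases:
\begin{enumerate}
\item a continuous family intertwines $\tau$ with $\eta$;
\item the cocycles $\ov\tau$ and $\ov\eta$ are equivalent.
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (1). The formula $\kappa(f)(x)=\kappa_x(f(x))$ defines an automorphism of $L\Ga$ that carries one action of $V$ to the other.

Proof of (2). For $\varphi\in\cN$, the map $fv\mapsto(f\circ\varphi^{-1})\,\varphi v\varphi^{-1}$ is an isomorphism $G_{\eta\circ\varphi}\to G_\eta$. So we may assume that $\ov\tau$ and $\ov\eta$ are cohomologous. A locally constant map $\fC\to\Out(\Ga)$ lifts to a locally constant map $\fC\to\Aut(\Ga)$, so by (1) we may assume that $\ov\tau=\ov\eta$.

Choose $g\in L\Ga$ with $\tau(\ga_x)=\ad(g(x))\eta(\ga_x)$. By Section \ref{sec:groupoid}, the assignment $\ga_x\mapsto(g(x),\eta(\ga_x))$ extends to a cocycle $\ga\mapsto(c(\ga),\eta(\ga))$ with values in $\Ga\rtimes\Aut(\Ga)$. We have $\tau(\ga)=\ad(c(\ga))\eta(\ga)$, since both sides are cocycles that agree on the $\ga_x$. Define $c_v\in L\Ga$ by $c_v(vx)=c([v]_x)$. The cocycle identity says that $v\mapsto c_vv$ is a morphism $V\to G_\eta$. Conjugation by $c_vv$ on $L\Ga$ is the action of $v$ defined by $\tau$. Hence, $fv\mapsto fc_vv$ is an isomorphism $G_\tau\to G_\eta$.
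\end{proof}

\begin{lemma}\label{lem:regular}
Consider two triples with cocycles $\tau,\ti\tau$ and $G\simeq\ti G$. After identifying $\Ga$ with $\ti\Ga$ by a suitable isomorphism $\beta$, there exist $\varphi\in\cN$, a cocycle $\eta$ with $\ov\eta=\ov{\ti\tau}\circ\varphi$, and a continuous family $(\kappa_x)$ with $\kappa_{0^\infty}=\id$ that intertwines $\tau$ with $\eta$. If the first triple is tame, then $x\mapsto\kappa_x$ is locally constant.
\end{lemma}

\begin{proof}
Apply Theorem \ref{theo:Brothier} and take $\beta=\kappa_{0^\infty}$. The maps $\kappa$ and $\kappa^{-1}$ send constant functions to locally constant ones, so the family is continuous. Define a groupoid morphism $\eta$ by \eqref{eq:intertwine}. Theorem \ref{theo:Brothier}(2) shows that $\eta$ is locally constant and that $\ov\eta=\ov{\ti\tau}\circ\varphi$.

If $\Ga$ is finitely generated, then every continuous family is locally constant. Suppose instead that $\al_w=\ad(g)$ for a nonempty word $w$. Choose $m$ such that $\eta$ comes from a labelling of $D_m$. Let $x,y\in\fC$ have the same first $m$ letters and put $\delta=\kappa_x^{-1}\kappa_y$. For every $n$ we have $\eta[w^n,\emptyset,x]=\eta[w^n,\emptyset,y]$. By \eqref{eq:intertwine} this means that
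$$\kappa_{w^nx}^{-1}\kappa_{w^ny}=\ad(g)^{-n}\,\delta\,\ad(g)^n.$$
Both $w^nx$ and $w^ny$ converge to $w^\infty$. So for each $h\in\Ga$ the left-hand side fixes $h$ when $n$ is large, and then $\delta$ fixes $g^nhg^{-n}$. Taking $h=g$ gives $\delta(g)=g$. It follows that $\delta(h)=h$ for every $h$. Thus $\kappa_x=\kappa_y$.
\end{proof}

\subsection{Classification of fraction groups}

\begin{theorem}\label{theo:main}
Consider two triples, the first of which is tame. The following are equivalent:
\begin{enumerate}
\item $G\simeq\ti G$;
\item some isomorphism $\beta:\Ga\to\ti\Ga$ satisfies $\beta_*(H)=\ti H$ and $\beta_*(a_0+a_1)\approx\ti a_0+\ti a_1$ over $\ti H$.
\end{enumerate}
If the first triple is recurrent, then they are also equivalent to:
\begin{enumerate}
\item[(3)] the second triple is recurrent, and some isomorphism $\beta:\Ga\to\ti\Ga$ satisfies $\beta_*(H)=\ti H$ and $\beta_*(1-a_0-a_1)\sim1-\ti a_0-\ti a_1$ over $\Z\ti H$.
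\end{enumerate}
\end{theorem}

\begin{proof}
We always identify $\Ga$ with $\ti\Ga$ through $\beta$.

Proof of (1)$\Rightarrow$(2). Lemma \ref{lem:regular} provides $\varphi\in\cN$ and a locally constant map $k:\fC\to\Out(\Ga)$, equal to $1$ on a nonempty open set $U$, such that
\begin{equation}\label{eq:cohom}
\ov{\ti\tau}(\varphi(\ga))=k(\ra\ga)\,\ov\tau(\ga)\,k(\so\ga)^{-1},\qquad\ga\in\cG.
\end{equation}
Choose a word $w$ with $[w]\subset U$, and let $h\in H$ be the class of $\al_w^{-1}$. For $i=0,1$ the arrows $[wi,w,z]$ lie in $\cG|_U$ and are sent by $\ov\tau$ to $ha_i^{-1}h^{-1}$. Hence, $\ov\tau(\cG|_U)$ generates $H$. In the same way $\ov{\ti\tau}(\cG|_{\varphi(U)})$ generates $\ti H$. These two sets coincide by \eqref{eq:cohom}, so $H=\ti H$. Every point is the range of an arrow with source in $U$, so \eqref{eq:cohom} also shows that $k$ takes its values in $H$.

The two cocycles are therefore equivalent as $H$-valued cocycles. Proposition \ref{prop:cocycle} gives $a_0^{-1}+a_1^{-1}\approx\ti a_0^{-1}+\ti a_1^{-1}$ over $H$, and we apply the involution.

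Proof of (2)$\Rightarrow$(1). Apply the involution, Proposition \ref{prop:cocycle} and Lemma \ref{lem:lift}(2).

Proof of (2)$\Rightarrow$(3). By Lemma \ref{lem:elem} we only need to show that the second triple is recurrent. Since $a_0,a_1$ generate $H$ as a monoid, each word $10^n1$ extends to a closed path with trivial label in the graph $a_0+a_1$. A periodic sequence contains $10^n1$ for only finitely many $n$. Hence, this graph has infinitely many primitive cycles whose label has finite order. By flow equivalence so does $\ti a_0+\ti a_1$. Only two primitive cycles of this graph use a single loop. So some closed path using both loops has trivial label.

Proof of (3)$\Rightarrow$(2). This is Theorem \ref{theo:factor}.
\end{proof}

\subsection{Commuting pairs and co-context-free groups}

\begin{corollary}\label{cor:abelian}
Suppose that the first triple is tame and that $a_0a_1=a_1a_0$. Then $G\simeq\ti G$ if and only if the two triples are similar. In particular, for arbitrary groups $\Ga,\ti\Ga$, we have $G(\Ga,\id,\al_1)\simeq G(\ti\Ga,\id,\ti\al_1)$ if and only if $\beta_*(a_1)=\ti a_1$ for some isomorphism $\beta:\Ga\to\ti\Ga$.
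\end{corollary}

\begin{proof}
Similar triples satisfy Theorem \ref{theo:main}(2). Conversely, suppose that $G\simeq\ti G$. Theorem \ref{theo:main} and Lemma \ref{lem:elem} give $\beta$ such that $\ti H=\beta_*(H)$ is Abelian and $\beta_*(1-a_0-a_1)\sim1-\ti a_0-\ti a_1$. Elementarily equivalent matrices over the commutative ring $\Z\ti H$ have the same determinant. Thus $\beta_*(a_0+a_1)=\ti a_0+\ti a_1$. For the last assertion, note that a triple with $\al_0=\id$ is tame and has $H$ cyclic.
\end{proof}

\begin{example}
For $\Ga=\Z/p\Z$ with $p$ prime, the $p-1$ co-context-free groups $G(\Ga,\id,\al)$, $\al\in\Aut(\Ga)$, are pairwise non-isomorphic. The invariant of \cite[Corollary 2.12]{BroII} sees only the order of $\al$.
\end{example}

\subsection{Exotic isomorphisms}

We now construct non-similar triples for which the elements $a_0+a_1$ are conjugate by a unit of $\Z H$. The units we use are variants of Bass' cyclic units \cite{Bas66}.

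Fix an odd integer $m\geq3$ and put $n=2^m-1$. Let $\Ga$ be the additive group of $\F_{2^m}$ and let $\zeta$ generate $\F_{2^m}^\times$. Define $a,t\in\Aut(\Ga)=\Out(\Ga)$ by $a(z)=z^2$ and $t(z)=\zeta z$, so that $a^m=t^n=1$ and $at=t^2a$. For $j\in(\Z/n\Z)^\times$ consider the triple $\Theta_j=(\Ga,a,t^ja)$. Let $J\subset(\Z/n\Z)^\times$ be the subgroup of elements whose order is prime to $m$.

\begin{theorem}\label{theo:exotic}
The triples $\Theta_j$ with $j\in J$ have isomorphic fraction groups. For $j,j'\in J$, the triples $\Theta_j$ and $\Theta_{j'}$ are similar if and only if $j'=\pm j$. Consequently, Theorem C holds.
\end{theorem}

\begin{proof}
All the triples $\Theta_j$ are recurrent and have the same finite group $H=\langle a,t\rangle$. Represent $j\in J$ by a positive integer. In $\Z H$ put
$$X=(1+t)a,\quad Y=(1+t^j)a,\quad u=\sum_{i=0}^{j-1}t^i,\quad\Sigma=\sum_{i=0}^{n-1}t^i,\quad\nu=\prod_{i=0}^{m-1}a^iua^{-i}.$$
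The elements $\Sigma$ and $\nu$ lie in $\Z\langle t\rangle$ and commute with $a$, so they are central. We have $X\Sigma=2\Sigma a=\Sigma Y$ and
$$Xu=(1+t)\Big(\sum_{i=0}^{j-1}t^{2i}\Big)a=\Big(\sum_{i=0}^{2j-1}t^i\Big)a=uY.$$
Since $j\in J$, there is $k\geq0$ with $j^{1+mk}\equiv1\pmod n$. The element
$$w=u\nu^k-\frac{j^{1+mk}-1}{n}\,\Sigma\in\Z\langle t\rangle$$
satisfies $Xw=wY$. Its coefficients sum to $1$, so $w\Sigma=\Sigma$.

We check that $w$ is a unit. If $l\geq1$ and $jl\equiv1\pmod n$, then
$$u\sum_{i=0}^{l-1}t^{ji}=\sum_{i=0}^{jl-1}t^i\in1+\Z\Sigma.$$
So $u$ is invertible in $\Z\langle t\rangle$ modulo the ideal $\Z\Sigma$. The same then holds for its conjugates $a^iua^{-i}$, and hence for $w$. If $ww'=1+c\Sigma$ with $c\in\Z$, then $w'-c\Sigma$ is an inverse of $w$. Lemma \ref{lem:elem} now gives $1-X\sim1-Y$. By Theorem \ref{theo:main}, the fraction groups of $\Theta_1$ and $\Theta_j$ are isomorphic.

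Conjugation by $t^j$ sends $(a,t^ja)$ to $(t^{-j}a,a)$, so $\Theta_j$ and $\Theta_{-j}$ are similar. Conversely, suppose that $\Theta_j$ and $\Theta_{j'}$ are similar. Comparing the elements $a_1a_0^{-1}$ shows that $t^j$ is conjugate to $t^{\pm j'}$ in $\Aut(\Ga)=\mathrm{GL}_m(\F_2)$. Then $\zeta^j$ and $\zeta^{\pm j'}$ have the same minimal polynomial, so $\pm j'=2^ij$ for some $i$. The element $2^i$ lies in $J$ and its order divides $m$. It is therefore trivial, and $j'=\pm j$.

For $m=5$ we have $J=\{\pm1,\pm5,\pm25\}$ and $(\Z/31\Z)^\times=J\times\langle2\rangle$. Conjugation by $a$ sends $\Theta_j$ to $\Theta_{2j}$. This gives the first part of Theorem C. Finally, let $m$ be a product of $r$ distinct odd primes $p$. The numbers $2^p-1$ are pairwise coprime divisors of $n$, so $1$ has at least $2^r$ square roots modulo $n$. They all lie in $J$, which yields at least $2^{r-1}$ similarity classes.
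\end{proof}

\subsection{Arbitrary triples}

Without tameness, the family of Lemma \ref{lem:regular} need not be locally constant, and one more operation is required. Let $T$ be a de Bruijn graph $D_m$ with a labelling $\ell$ by $\Aut(\Ga)$. For $x\in\fC$ and $n\geq1$ put
$$\kappa_{x,n}=\ell(x_1\cdots x_{m+1})\cdots\ell(x_n\cdots x_{n+m})\,\al_{x_n}\cdots\al_{x_1}.$$
We say that $T$ is \emph{asymptotic} to $(\al_0,\al_1)$ if, for every $g\in\Ga$, the sequences $\kappa_{x,n}(g)$ and $\kappa_{x,n}^{-1}(g)$ are constant from some rank that does not depend on $x$. Write $\ov T$ for the induced $\Out(\Ga)$-graph.

\begin{theorem}\label{theo:general}
Two arbitrary triples have isomorphic fraction groups if and only if there are an isomorphism $\beta:\Ga\to\ti\Ga$ and a graph $T$ asymptotic to $(\al_0,\al_1)$ such that $\beta_*(\ov T)\approx\ti a_0^{-1}+\ti a_1^{-1}$ over $\Out(\ti\Ga)$.
\end{theorem}

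\begin{proof}
We again identify $\Ga$ with $\ti\Ga$ through $\beta$. Suppose that $T$ is given. The pointwise limits $\kappa_x=\lim_n\kappa_{x,n}$ form a continuous family of automorphisms. Since $\kappa_{x,n+1}=\chi_T(\ga_x)\kappa_{\sigma x,n}\tau(\ga_x)^{-1}$, this family intertwines $\tau$ with $\chi_T$. Lemma \ref{lem:lift} and Proposition \ref{prop:cocycle} give $G\simeq G_{\chi_T}\simeq\ti G$.

Conversely, take $\eta$ and $(\kappa_x)$ from Lemma \ref{lem:regular}, and $m$ such that $\eta$ comes from a labelling $\ell'$ of $D_m$. Let $T$ be $D_m$ labelled by
$$\ell(e)=\kappa_{o(e)0^\infty}^{-1}\,\ell'(e)\,\kappa_{t(e)0^\infty}.$$
This is a gauge, so $\ov T\approx D(\ov\eta)\approx\ti a_0^{-1}+\ti a_1^{-1}$ by Proposition \ref{prop:cocycle}. Equation \eqref{eq:intertwine}, applied to the arrow $[x_1\cdots x_n,\emptyset,x_{n+1}\cdots x_{n+m}0^\infty]$, gives
$$\kappa_{x,n}=\kappa_{x_1\cdots x_m0^\infty}^{-1}\,\kappa_{x_1\cdots x_{n+m}0^\infty}.$$
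The first factor takes finitely many values and does not depend on $n$. For each $g$, the maps $y\mapsto\kappa_y^{\pm1}(g)$ depend on finitely many letters of $y$, by compactness. Hence, $T$ is asymptotic to $(\al_0,\al_1)$.
\end{proof}

\begin{example}\label{ex:wild}
Let $\Ga=\bigoplus_\Z\Z/3\Z$, let $s$ shift the coordinates, and let $d$ change the sign of the coordinate $0$. Take $\al_0=\al_1=s$, and label $D_0$ by $\ell(0)=s^{-1}$ and $\ell(1)=ds^{-1}$. Then $\kappa_{x,n}=\prod_{i=1}^ns^{1-i}d^{x_i}s^{i-1}$. The factors act on pairwise distinct coordinates, so this graph is asymptotic to $(s,s)$. Therefore $G(\Ga,s,s)\simeq G(\Ga,s,sd)$. Here $H\simeq\Z$, whereas $\ti H$ is the lamplighter group. So Theorems A(1) and B fail without tameness.
\end{example}

\begin{thebibliography}{BCMNO24}

\bibitem[Bas66]{Bas66} H.~Bass, \emph{The Dirichlet unit theorem, induced characters, and Whitehead groups of finite groups}, Topology 4 (1966), 391--410.

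\bibitem[BZ+18]{BZ18} R.~Berns-Zieve, D.~Fry, J.~Gillings, H.~Hoganson and H.~Mathews, \emph{Groups with context-free co-word problem and embeddings into Thompson's group $V$}, in Topological Methods in Group Theory, London Math. Soc. Lecture Note Ser. 451, 2018.

\bibitem[BCMNO24]{BCMNO24} C.~Bleak, P.~Cameron, Y.~Maissel, A.~Navas and F.~Olukoya, \emph{The further chameleon groups of Richard Thompson and Graham Higman: automorphisms via dynamics for the Higman--Thompson groups $G_{n,r}$}, Mem. Amer. Math. Soc. 301 (2024).

\bibitem[BDPR26]{BDPR26} C.~Bodart, D.~D'Angeli, D.~Perego and E.~Rodaro, \emph{A graph-theoretical characterisation of subgroups of Thompson's group $V$}, arXiv:2608.02111.

\bibitem[Boy02]{Boy02} M.~Boyle, \emph{Flow equivalence of shifts of finite type via positive factorizations}, Pacific J. Math. 204 (2002), 273--317.

\bibitem[BCE20]{BCE20} M.~Boyle, T.~M.~Carlsen and S.~Eilers, \emph{Flow equivalence of $G$-SFTs}, Trans. Amer. Math. Soc. 373 (2020), 2591--2657.

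\bibitem[BS05]{BS05} M.~Boyle and M.~C.~Sullivan, \emph{Equivariant flow equivalence for shifts of finite type, by matrix equivalence over group rings}, Proc. London Math. Soc. 91 (2005), 184--214.

\bibitem[Bro20]{BroI} A.~Brothier, \emph{Classification of Thompson related groups arising from Jones technology I}, arXiv:2010.03765.

\bibitem[Bro21]{BroII} A.~Brothier, \emph{Classification of Thompson related groups arising from Jones technology II}, Bull. Soc. Math. France 149 (2021). Statements are numbered as in arXiv:2011.13124.

\bibitem[CEOR19]{CEOR19} T.~M.~Carlsen, S.~Eilers, E.~Ortega and G.~Restorff, \emph{Flow equivalence and orbit equivalence for shifts of finite type and isomorphism of their groupoids}, J. Math. Anal. Appl. 469 (2019), arXiv:1610.09945.

\bibitem[CRS17]{CRS17} T.~M.~Carlsen, E.~Ruiz and A.~Sims, \emph{Equivalence and stable isomorphism of groupoids, and diagonal-preserving stable isomorphisms of graph $C^*$-algebras and Leavitt path algebras}, Proc. Amer. Math. Soc. 145 (2017), arXiv:1602.02602.

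\bibitem[DNL25]{DNL25} C.~De Nicola Larsen, \emph{Rigidity and automorphisms of groups constructed using Jones' technology}, New York J. Math. 31 (2025), 368--437.

\bibitem[Fra84]{Fra84} J.~Franks, \emph{Flow equivalence of subshifts of finite type}, Ergodic Theory Dynam. Systems 4 (1984), 53--66.

\bibitem[GNS00]{GNS00} R.~I.~Grigorchuk, V.~V.~Nekrashevich and V.~I.~Sushchanskii, \emph{Automata, dynamical systems, and groups}, Proc. Steklov Inst. Math. 231 (2000), 128--203.

\bibitem[Jon17]{Jon17} V.~F.~R.~Jones, \emph{Some unitary representations of Thompson's groups $F$ and $T$}, J. Comb. Algebra 1 (2017), 1--44.

\bibitem[MM14]{MM14} K.~Matsumoto and H.~Matui, \emph{Continuous orbit equivalence of topological Markov shifts and Cuntz--Krieger algebras}, Kyoto J. Math. 54 (2014), 863--877.

\bibitem[Mat15]{Mat15} H.~Matui, \emph{Topological full groups of one-sided shifts of finite type}, J. Reine Angew. Math. 705 (2015), 35--84.

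\bibitem[Par99]{Par99} W.~Parry, \emph{The Liv\v sic periodic point theorem for non-abelian cocycles}, Ergodic Theory Dynam. Systems 19 (1999), 687--701.

\bibitem[PS75]{PS75} W.~Parry and D.~Sullivan, \emph{A topological invariant of flows on $1$-dimensional spaces}, Topology 14 (1975), 297--299.

\bibitem[Tan16]{Tan16} S.~Tanushevski, \emph{A new class of generalized Thompson's groups and their normal subgroups}, Comm. Algebra 44 (2016), 4378--4410.

\bibitem[Wil73]{Wil73} R.~F.~Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. 98 (1973), 120--153.

\bibitem[WZ18]{WZ18} S.~Witzel and M.~C.~B.~Zaremsky, \emph{Thompson groups for systems of groups, and their finiteness properties}, Groups Geom. Dyn. 12 (2018), 289--358.

\end{thebibliography}

\end{document}
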